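\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\numberwithin{equation}{section}

\begin{document}

\begin{center}
\textbf{Three Limit Theorems for the Quantum Random Energy Model}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Let \(A=\Gamma Q+U,\) where \(Q\) is the adjacency matrix of the \(n\)-dimensional cube and \(U\) is diagonal with i.i.d. \(N(0,n)\) entries. The fluctuations of the partition function \(tr(e^{\beta A})\) have been known only in the glass phase: elsewhere their relative size is exponentially small, and Manai and Warzel left them open. This paper determines them for all \(\beta,\Gamma>0\) through an expansion in cycles. They are normal or stable, and they undergo a transition strictly inside the quantum paramagnetic phase. For \(\Gamma>\sqrt{2\log 2},\) the largest eigenvalue is shown to satisfy a central limit theorem, and its eigenvector a sharp form of a conjectured delocalization bound. Lastly, the minimum over \(\Gamma\) of the spectral gap is proved to be \((2\sqrt{2\log 2}+o_p(1))n2^{-n/2},\) as predicted by Jörg, Krzakala, Kurchan and Maggs.
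\end{abstract}

\section{Introduction}\label{intro}

The quantum random energy model is the simplest spin glass in a transverse field, and a standard test case for quantum annealing (\cite{jkkm}), many-body localization (\cite{lps}), and mutation-selection dynamics (\cite{agh}). Let \(V=\{-1,1\}^n,\) denote by \(Q\) the adjacency matrix of the cube on \(V,\) and by \(U\) a diagonal matrix whose entries \((U(x))_{x \in V}\) are i.i.d. with law \(N(0,n).\) Up to a sign, the Hamiltonian of the model is \(A=\Gamma Q+U,\) \(\Gamma \geq 0.\) Its eigenvalues are \(\lambda_1(A) \geq \lambda_2(A) \geq ...,\) and its partition function is \(Z=tr(e^{\beta A}).\) Put
\[\beta_c=\sqrt{2\log 2}, \hspace{0.6cm} p(t)=\begin{cases} t^2/2, & 0 \leq t \leq \beta_c,\\ \beta_ct-\log 2, & t \geq \beta_c,\end{cases} \hspace{0.6cm} q(t)=\log\cosh(\Gamma t).\]
\par
The case \(\Gamma=0\) is Derrida's model \cite{derrida}, in which \(Z\) is a sum of independent terms, \(Z_0=\sum_{x}e^{\beta U(x)}.\) Define \(u_n=\beta_cn-\frac{\log n}{2\beta_c}+O(1)\) by \(\mathbb{P}(U(x)>u_n)=2^{-n},\) and for \(K \geq 0,\) let \(\mathbb{P}_K,\mathbb{E}_K,Var_K\) refer to the law of \(U\) given \(\max_x U(x) \leq u_n+K.\) The results of Bovier et al.~\cite{bkl} can be written as
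\begin{equation}\label{rem}
\frac{Z_0-\mathbb{E}_0[Z_0]}{a_n} \Rightarrow S_\beta, \hspace{0.8cm} a_n=\begin{cases} 2^{n/2}e^{\beta^2n}, & \beta \leq \beta_c/2,\\ e^{\beta u_n}, & \beta>\beta_c/2.\end{cases}
\end{equation}
Here \(S_\beta\) is \(N(0,1)\) for \(\beta<\beta_c/2,\) \(N(0,\frac{1}{2})\) for \(\beta=\beta_c/2,\) and stable of index \(\alpha=\beta_c/\beta\) for \(\beta>\beta_c/2,\) with \(\log\mathbb{E}[e^{isS_\beta}]=\int_0^\infty(e^{ist}-1-ist\chi_{t \leq 1})\alpha t^{-\alpha-1}dt.\) For \(\Gamma>0,\) Goldschmidt~\cite{goldschmidt} predicted, and Manai and Warzel~\cite{mw1} proved, that almost surely
\begin{equation}\label{first}
n^{-1}\log Z \to \log 2+\max{(p(\beta),q(\beta))}.
\end{equation}
The curve \(\Gamma=\Gamma_c(\beta)\) on which \(q(\beta)=p(\beta)\) thus separates a quantum paramagnet (\(\Gamma>\Gamma_c(\beta)\)) from a classical paramagnet (\(\beta<\beta_c\)) and a glass (\(\beta>\beta_c\)). The same authors later refined (\ref{first}) to
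\begin{equation}\label{second}
Z=(1+o(1)) \cdot \begin{cases} z_n:=2^ne^{nq(\beta)}\exp{(\frac{\beta}{\Gamma\tanh{(\beta\Gamma)}})}, & \Gamma>\Gamma_c(\beta),\\ e^{\Gamma^2}Z_0, & \Gamma<\Gamma_c(\beta), \beta \leq \beta_c,\\ e^{\beta\Gamma^2/\beta_c}Z_0, & \Gamma<\Gamma_c(\beta), \beta>\beta_c \end{cases}
\end{equation}
(theorem \(1.10\) in \cite{mw2}). This gives the fluctuations of \(\log Z\) in the glass, where they have order one. In the two paramagnets they are exponentially small, and their determination is left open at the end of section \(1.3\) in \cite{mw2}: the expectation there is a scale similar to that of \(\Gamma=0\) in the classical phase, and a smaller one in the quantum phase.
\par
Two questions at exponentially small scales have also remained at zero temperature. When \(\Gamma<\beta_c,\) the leading unit eigenvector \(\psi\) of \(A\) is localized and \(\lambda_1(A)\) has Gumbel fluctuations, whereas when \(\Gamma>\beta_c,\) with high probability
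\[\lambda_1(A)=\Gamma n+\Gamma^{-1}+o(1), \hspace{0.8cm} ||\psi||_\infty^2 \leq 2^{-n}e^{c(\Gamma)n}\]
for an explicit \(c(\Gamma)>0.\) These results are in \cite{mw2} as well, where \(||\psi||^2_\infty \leq 2^{-n+o(n)}\) is conjectured (below theorem \(1.4\)). The second question concerns the avoided crossing near \(\Gamma=\beta_c,\) the bottleneck of quantum annealing. Jörg et al.~\cite{jkkm} predicted from a two-level approximation that the smallest gap is asymptotic to \(2 \cdot 2^{-n/2}\max_x U(x).\) The rigorous results, due to Adame and Warzel~\cite{aw} and to Manai and Warzel (proposition \(1.9\) in \cite{mw2}), are upper bounds of the form \(e^{-cn}.\)
\par
This paper settles all three problems, the main one being the first. The starting point is the trace CLT of Diaconu~\cite{diaconu} for Erdös-Rényi graphs. There the matrix is split into its mean and a centered part, the trace of a high power is expanded over \textit{lacunary} cycles, each step of which uses one of the two parts, and moments are computed from cycles that share a random entry. The two pure types of cycles compete for the mean of the trace, and when the deterministic part prevails, the fluctuations come from cycles with a single random step. The same scheme is followed below, with \(\Gamma Q\) as the mean. A single random step now produces a multiple of
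\[\overline{U}=2^{-n}\sum_{x \in V}{U(x)} \sim N(0,n2^{-n}).\]
In contrast with \cite{diaconu}, the mean does not have low rank, and the two parts have norms of the same order. As a result, cycles that stay at one vertex nearly all the time also contribute, and they may dominate the fluctuations even when their share of \(Z\) is negligible.

\begin{theorem}\label{th1}
Fix \(\beta,\Gamma>0,\) and define \(\Gamma_*(\beta)>0\) by \(\log\cosh{(\beta\Gamma_*(\beta))}=p(2\beta)/2.\) With \(z_n\) as in (\ref{second}), let
\[m_n=\mathbb{E}_0[Z], \hspace{0.8cm} b_n=\beta\sqrt{n}2^{-n/2}z_n, \hspace{0.8cm} \kappa=\exp{\Big(\frac{\beta\Gamma^2}{\min{(2\beta,\beta_c)}}\Big)}.\]
Then as \(n \to \infty,\)
\begin{equation}\label{main}
Z-m_n=\kappa(Z_0-\mathbb{E}_0[Z_0])+\beta z_n\overline{U}+o_p(a_n+b_n).
\end{equation}
In particular,
\begin{equation}\label{laws}
\frac{Z-m_n}{b_n} \Rightarrow N(0,1) \hspace{0.3cm} \text{if } \Gamma \geq \Gamma_*(\beta), \hspace{1cm} \frac{Z-m_n}{\kappa a_n} \Rightarrow S_\beta \hspace{0.3cm} \text{if } \Gamma<\Gamma_*(\beta).
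\end{equation}
\end{theorem}

No critical line is excluded. If \(\beta<\beta_c\) or \(\Gamma>\Gamma_c(\beta),\) then \(a_n+b_n\) is exponentially smaller than \(Z\) by (\ref{first}), so \(\log{(Z/m_n)}=(1+o_p(1))(Z-m_n)/m_n.\) Since \(p(2\beta)>2p(\beta),\) the new curve satisfies \(\Gamma_*(\beta)>\Gamma_c(\beta),\) and (\ref{second}) turns (\ref{laws}) into
\begin{align*}
2^{n/2}(\beta\sqrt{n})^{-1} \cdot \log{(Z/m_n)} &\Rightarrow N(0,1), && \Gamma \geq \Gamma_*(\beta),\\
z_n(\kappa a_n)^{-1} \cdot \log{(Z/m_n)} &\Rightarrow S_\beta, && \Gamma_c(\beta)<\Gamma<\Gamma_*(\beta),\\
2^ne^{\beta^2n/2+\Gamma^2}(\kappa a_n)^{-1} \cdot \log{(Z/m_n)} &\Rightarrow S_\beta, && \Gamma<\Gamma_c(\beta), \hspace{0.1cm} \beta<\beta_c.
\end{align*}
In the classical paramagnet, the field therefore multiplies the fluctuations of the free energy by the constant \(\kappa e^{-\Gamma^2}<1.\) The quantum paramagnet splits in two, and its lower part has non-Gaussian fluctuations for every \(\beta>\beta_c/2.\)
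\par
The first convergence in (\ref{laws}) has a zero temperature counterpart (note \(\Gamma_*(\beta) \to \beta_c\) as \(\beta \to \infty\)). It comes with an entrywise description of \(\psi\) that implies the conjecture in \cite{mw2}. Let \(\epsilon_n=n^{-1/2}(\log n)^2.\)

\begin{theorem}\label{th2}
Fix \(\Gamma>\beta_c.\) There are deterministic \(e_n=\Gamma n+\Gamma^{-1}+O(\epsilon_n)\) such that
\[\frac{2^{n/2}}{\sqrt{n}}(\lambda_1(A)-e_n) \Rightarrow N(0,1).\]
Furthermore, with probability tending to one, the positive unit eigenvector of \(\lambda_1(A)\) satisfies
\begin{equation}\label{shape}
\psi(x)=2^{-n/2} \cdot \frac{1+O(\epsilon_n)}{1-U(x)/(\Gamma n)}
\end{equation}
uniformly in \(x \in V.\) In particular, \(2^{n/2}||\psi||_\infty \xrightarrow[]{p} \Gamma/(\Gamma-\beta_c).\)
\end{theorem}

A version of (\ref{shape}) for the potential with its highest values removed determines the tunneling amplitude at the avoided crossing.

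\begin{theorem}\label{th3}
As \(n \to \infty,\)
\[\frac{2^{n/2}}{n} \cdot \inf_{\Gamma \geq 0}{[\lambda_1(\Gamma Q+U)-\lambda_2(\Gamma Q+U)]} \xrightarrow[]{p} 2\beta_c.\]
\end{theorem}

Several ingredients have precedents besides \cite{diaconu}. Leschke et al.~\cite{lrrs} used the Poisson path representation for moment bounds in the quantum Sherrington-Kirkpatrick model, and stable laws for sums of Feynman-Kac functionals on \(\mathbb{Z}^d\) appear in Gärtner and Schnitzler~\cite{gs}. The isolation of the high values of \(U\) is central to \cite{mw1}, \cite{mw2}. The reduction to a set of marked vertices in section~\ref{sect3} is familiar from quantum search (Childs and Goldstone~\cite{cg}, Smelyanskiy et al.~\cite{smel}).
\par
Sections~\ref{sect1}, \ref{sect2}, and \ref{sect3} contain the proofs of Theorems~\ref{th1}, \ref{th2}, and \ref{th3}, respectively. Throughout, \(n\) is sufficiently large, \(\chi\) denotes an indicator, \(||\cdot||\) is the Euclidean norm, and \(c,C>0\) are constants that can change from line to line.

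\section{Trace Fluctuations}\label{sect1}

The goal of this section is (\ref{main}). Fix \(K \geq 0\) and a small \(\delta \in (0,\beta/4).\) Constants can depend on \(\beta,\Gamma,K,\) but on \(\delta\) only when a subscript says so.
\par
Call \(\omega:[0,\beta] \to V\) a \textit{cycle} if it is right-continuous, \(\omega_0=\omega_\beta,\) and it has finitely many jumps, each along an edge. Let \(|\omega|\) be the number of vertices it visits, and \(L(x)=\int_0^\beta \chi_{\omega_t=x}dt\) its local time at \(x;\) the local time of a second cycle \(\omega'\) is \(L'.\) Define a measure \(\mu\) by giving the cycles that follow a prescribed sequence of \(k\) edges at times \(t_1<...<t_k\) the weight \(\Gamma^kdt_1...dt_k\) (constant cycles have mass one). The Dyson series of the exponential reads
\begin{equation}\label{dyson}
Z=\int e^{\langle L,U\rangle}d\mu.
\end{equation}
The total mass of \(\mu\) is \(2^ne^{nq(\beta)}:\) write \(\mathbf{P},\mathbf{E}\) for its normalization. Under \(\mathbf{P},\) \(\omega_0\) is uniform, and the \(n\) coordinates flip independently, each at the points of a Poisson process of rate \(\Gamma\) conditioned to have an even number of points in \([0,\beta].\) Hence \(\mu\) is invariant under time reversal and under the translations \(\omega \to h\omega,\) \(h \in V\) (products in \(V\) are coordinatewise). Moreover, for \(r=|t-s|,\) the coordinates of \(\omega_s\omega_t\) are independent and equal to \(-1\) with probability
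\begin{equation}\label{flip}
\frac{\sinh{(\Gamma r)}\sinh{(\Gamma(\beta-r))}}{\cosh{(\Gamma\beta)}} \in \Big[c\min{(r,\beta-r)},\frac{1}{2}\Big].
\end{equation}
\par
Say a cycle is \textit{diffuse} if \(\max_xL(x) \leq \delta,\) \textit{pinned at} \(x\) if \(L(x) \geq \beta-\delta,\) and \textit{mixed} otherwise. Accordingly, (\ref{dyson}) splits as
\[Z=Z_{dif}+Z_{mix}+\sum_{x \in V}{Z_x}.\]
Under \(\mathbb{P}_K,\) the entries of \(U\) are still i.i.d. Their moment generating function \(M(t)=\mathbb{E}_K[e^{tU(x)}]\) satisfies, for \(t>0,\)
\begin{equation}\label{mgf}
M(t) \leq e^{np(t)} \leq e^{nt^2/2}, \hspace{0.7cm} n^{-1}(\log M)'(t) \to \min{(t,\beta_c)}, \hspace{0.7cm} 2^nM(2\beta) \leq Ca_n^2.
\end{equation}
Indeed, conditioning lowers the mean of an increasing function, so \(M(t) \leq e^{nt^2/2};\) for \(t>\beta_c,\) use \(M(t) \leq M(\beta_c)e^{(t-\beta_c)(u_n+K)}\) and \(u_n+K \leq \beta_cn.\) Restricting \(U(x)\) to the unit interval ending at \(\min{(tn,u_n)}\) shows \(n^{-1}\log M \to p,\) and the derivatives converge by convexity. The last claim follows from the first when \(\beta \leq \beta_c/2,\) and otherwise from the density of \(U(x)\) at \(u_n+y\) being at most \(C2^{-n}e^{-yu_n/n}.\) This bound on the density also gives \(\mathbb{E}_K[U(x)]=O(n2^{-n}).\)
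\par
Two cycles with no common vertex have independent weights, and \(M(s+t) \geq M(s)M(t).\) Therefore
\begin{equation}\label{cov}
0 \leq Cov_K(e^{\langle L,U\rangle},e^{\langle L',U\rangle}) \leq G(\omega,\omega'):=\chi_{\omega \text{ meets } \omega'} \cdot \exp{\Big(n\sum_{y \in V}{p(L(y)+L'(y))}\Big)}.
\end{equation}
The argument is organized as follows: subsection
\begin{itemize}
\item \ref{1.1} discards the mixed cycles, together with the correlations between cycles pinned at distinct vertices;
\item \ref{1.2} shows \(Z_{dif}\) is essentially linear in \(U;\)
\item \ref{1.3} compares \(Z_x\) with \(\kappa e^{\beta U(x)};\)
\item \ref{1.4} assembles these estimates.
\end{itemize}

\subsection{Pairs of Cycles}\label{1.1}

Only the pairs whose largest joint local time is close to \(0\) or to \(2\beta\) matter in (\ref{cov}).

\begin{proposition}\label{prop1}
Let \(\mathcal{R}\) be the set of pairs of cycles with \(\delta \leq \max_y{(L(y)+L'(y))} \leq 2\beta-\delta.\) Then
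\[\iint_{\mathcal{R}}{G \hspace{0.05cm} d\mu d\mu} \leq e^{-c_\delta n}(a_n+b_n)^2.\]
\end{proposition}

The reason is that time spent at a few vertices is lost for jumping.

\begin{lemma}\label{l1}
Fix \(k \in \mathbb{N},\) and let \(\mathcal{E}_l\) be the set of cycles that spend time at least \(l\) in some set of at most \(k\) vertices. Uniformly in \(l \in [0,\beta],\)
\[\int_{\mathcal{E}_l}{|\omega|d\mu} \leq 2^ne^{nq(\beta-l)+o(n)}.\]
\end{lemma}

\begin{proof}
Fix \(\omega_0=x.\) On such cycles, \(\mu\) is at most \(e^{\beta\Gamma n}\) times the law of the free walk, whose coordinates flip independently at rate \(\Gamma.\) This walk makes a Poisson number of jumps with mean \(\beta\Gamma n,\) so cycles with \(|\omega|>n^2\) contribute at most \(1.\) The expected number of its returns to the initial vertex by time \(\beta\) is
\[\int_0^\beta{\Gamma n \cdot \frac{1-e^{-2\Gamma t}}{2} \cdot \Big(\frac{1+e^{-2\Gamma t}}{2}\Big)^{n-1}dt} \leq \frac{C}{n}.\]
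By the strong Markov property at the jump times, some vertex is visited more than \(r=\lceil n(\log n)^{-1/2}\rceil\) times with probability at most \((1+\beta\Gamma n)(C/n)^r \leq e^{-cn\sqrt{\log n}}.\) Cycles with this property and \(|\omega| \leq n^2\) thus contribute at most \(1\) too.
\par
Any other element of \(\mathcal{E}_l\) has at most \(kr\) intervals without jumps whose total length is at least \(l.\) Divide \([0,\beta]\) into \(r'=\lceil n(\log n)^{-1/4}\rceil\) equal cells: those contained in these intervals have total length at least \(l-2kr\beta/r'=l-o(1).\) There are \(2^{r'}=e^{o(n)}\) unions of cells, and the cycles from \(x\) with no jump in a given set of length \(l'\) have mass exactly \(e^{nq(\beta-l')}.\) As \(q\) is nonnegative, increasing, and Lipschitz, summing over \(x\) gives the claim.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop1}]
Both \(p(t)/t\) and \(q(t)/t\) are strictly increasing, so
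\[\theta_\delta:=\frac{p(2\beta-\delta)}{2\beta-\delta}<\theta:=\max{\Big(\frac{p(2\beta)}{2\beta},\frac{q(\beta)}{\beta}\Big)},\]
and \(q(t) \leq \theta t\) on \([0,\beta].\) Note \((a_n+b_n)^2=2^ne^{2\beta\theta n+o(n)}.\) Fix \(\eta \in (0,\delta)\) with \(\beta\eta<(\theta-\theta_\delta)\delta/2.\) For a pair in \(\mathcal{R},\) the set \(Y=\{y:L(y)+L'(y) \geq \eta\}\) has at most \(k=\lceil 2\beta/\eta\rceil\) elements. If \(l,l'\) are the times the two cycles spend in \(Y,\) then \(l+l' \geq \delta,\) and \(p(t) \leq t^2/2\) yields
\[\sum_y{p(L(y)+L'(y))} \leq \beta\eta+\theta_\delta(l+l').\]
Round \(l,l'\) down to multiples of \(1/n,\) which leaves \(O(n^2)\) possibilities. At most \(|\omega| \cdot |\omega'|\) translates of \(\omega'\) meet \(\omega.\) Since \(\mathcal{E}_{l'}\) and \(\mu\) are translation invariant, the pairs in \(\mathcal{E}_l \times \mathcal{E}_{l'}\) that meet have mass at most
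\[2^{-n}\int_{\mathcal{E}_l}{|\omega|d\mu}\int_{\mathcal{E}_{l'}}{|\omega'|d\mu} \leq 2^ne^{n\theta(2\beta-l-l')+o(n)}.\]
The integral of interest is therefore at most \(2^n\exp{(n[2\beta\theta+\beta\eta-(\theta-\theta_\delta)\delta]+o(n))}.\)
\end{proof}

\subsection{Diffuse Cycles}\label{1.2}

In this subsection, \(U\) is not conditioned, and \(\rho=\Gamma\tanh{(\beta\Gamma)}.\)

\begin{proposition}\label{prop2}
If \(\delta\) is sufficiently small, then \(Var(Z_{dif}-\beta z_n\overline{U})=o(b_n^2).\)
\end{proposition}

Because \(\mathbb{E}[e^{\langle L,U\rangle}]=e^{n||L||^2/2},\) the quantity to control is \(n||L||^2.\)

\begin{lemma}\label{l2}
\((a)\) \(n||L||^2 \to 2\beta/\rho\) in \(\mathbf{P}\)-probability.
\par
\((b)\) If \(\delta\) is sufficiently small, then \(\mathbf{E}[e^{3n||L||^2}\chi_{\omega \text{ diffuse}}] \leq C_\delta.\)
\end{lemma}

\begin{proof}
\((a)\) Formula (\ref{flip}) and Laplace's method at the two endpoints give
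\[n\mathbf{E}[||L||^2]=n\beta\int_0^\beta{\Big(\frac{\cosh{(\Gamma r)}\cosh{(\Gamma(\beta-r))}}{\cosh{(\Gamma\beta)}}\Big)^ndr} \to \frac{2\beta}{\rho}.\]
The number \(k\) of jumps is a sum of \(n\) i.i.d. variables with mean \(\beta\rho.\) Given \(k,\) the jump times are the order statistics of \(k\) uniform points, so the squares of their spacings add up to \((2+o_p(1))\beta^2/k.\) This sum is at most \(||L||^2,\) whence \(n||L||^2 \geq 2\beta/\rho-o_p(1).\) Together with the convergence of the means, this proves the claim.
\par
\((b)\) Let \(L_t\) be the local time accumulated by time \(t,\) so that \(||L_t||^2=2\int_0^tL_s(\omega_s)ds,\) and let \(\mathcal{F}_t=\sigma(\omega_s,s \leq t).\) In view of \(||L||^2 \leq 2||L_{\beta/2}||^2+2||L-L_{\beta/2}||^2,\) the Cauchy-Schwarz inequality, and time reversal, it is enough to bound
\[\mathbf{E}\Big[\exp{\Big(\int_0^{\beta/2}W_tdt\Big)}\Big], \hspace{0.8cm} W_t=24n\min{(L_t(\omega_t),\delta)}.\]
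Take \(s \leq t \leq \beta/2.\) Given \(\mathcal{F}_s,\) the coordinates evolve independently, and one of them has different values at times \(s,t\) with probability
\[\frac{\sinh{(\Gamma(t-s))}\sinh{(\Gamma(\beta-t))}}{\cosh{(\Gamma(\beta-s))}} \hspace{0.5cm} \text{or} \hspace{0.5cm} \frac{\sinh{(\Gamma(t-s))}\cosh{(\Gamma(\beta-t))}}{\sinh{(\Gamma(\beta-s))}},\]
according to whether its values at times \(0,s\) agree or not. Both numbers lie between \(c(t-s)\) and \(\min{(C(t-s),1-c)}.\) Hence \(\mathbf{P}(\omega_t=y|\mathcal{F}_s)\) is at most \(e^{-cn(t-s)}\) for all \(y,\) and at most \(C(t-s)e^{-cn(t-s)}\) for \(y \ne \omega_s.\) The conditional mean of the time spent at \(y\) during \([s,\beta/2]\) is thus at most \(C/n,\) and at most \(C/n^2\) for \(y \ne \omega_s.\) Since
\[\min{(L_t(\omega_t),\delta)} \leq \min{(L_s(\omega_t),\delta)}+\int_s^t{\chi_{\omega_r=\omega_t}dr},\]
it follows that for \(s \leq s' \leq \min{(s+\delta,\beta/2)}\) and \(\delta\) small,
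\[\mathbf{E}\Big[\int_s^{s'}W_tdt \hspace{0.05cm} \Big|\hspace{0.05cm} \mathcal{F}_s\Big] \leq 24n\Big(\frac{C\delta}{n}+\frac{C\beta}{n^2}+\frac{C\delta}{n}\Big) \leq \frac{1}{2}.\]
Now apply the argument of Khasminskii~\cite{khas}. By successive conditioning, the integral of \(W_{t_1}...W_{t_j}\) over \(s<t_1<...<t_j<s'\) has conditional mean at most \(2^{-j},\) and so \(\mathbf{E}[\exp{(\int_s^{s'}W_tdt)}|\mathcal{F}_s] \leq 2.\) Covering \([0,\beta/2]\) with intervals of length at most \(\delta\) gives the bound \(2^{\lceil \beta/(2\delta)\rceil}.\)
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop2}]
Let \(d\nu=e^{n||L||^2/2}\chi_{\omega \text{ diffuse}}d\mu.\) By Lemma~\ref{l2}\((a),\) a cycle is diffuse with \(\mathbf{P}\)-probability tending to one, and part \((b)\) supplies uniform integrability. Thus \(\mathbb{E}[Z_{dif}]=\int d\nu=(1+o(1))z_n.\)
\par
The orthogonal projection of \(e^{\langle L,U\rangle}\) on the span of the entries of \(U\) is \(e^{n||L||^2/2}\langle L,U\rangle.\) By translation invariance, that of \(Z_{dif}\) is \(\beta\mathbb{E}[Z_{dif}]\overline{U},\) which is within \(o(b_n)\) of \(\beta z_n\overline{U}\) in \(L^2.\) The variance of the remainder is
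\begin{equation}\label{resid}
\iint{(e^{n\langle L,L'\rangle}-1-n\langle L,L'\rangle)d\nu d\nu} \leq \iint{n^2\langle L,L'\rangle^2\hspace{0.05cm}\Xi \hspace{0.05cm} d\mu d\mu}=n2^ne^{2nq(\beta)} \cdot \mathbf{E}[nX\Xi].
\end{equation}
Here \(\omega,\omega'\) are independent under \(\mathbf{E},\) the last step averages over the translates of \(\omega',\) and
\[\Xi=e^{n||L||^2+n||L'||^2}\chi_{\omega,\omega' \text{ diffuse}}, \hspace{0.8cm} X=\sum_{h \in V}{\langle L,L'(h \hspace{0.05cm}\cdot)\rangle^2}=\int_{[0,\beta]^4}{\chi_{\omega_s\omega_t=\omega'_{s'}\omega'_{t'}}dsdtds'dt'}.\]
Two independent signs that equal \(-1\) with probabilities \(\pi,\pi' \leq \frac{1}{2}\) differ with probability at least \(\max{(\pi,\pi')}.\) So (\ref{flip}) gives
\[\mathbf{E}[X] \leq C\Big(\int_0^\beta{e^{-cn\min{(r,\beta-r)}}dr}\Big)^2 \leq \frac{C}{n^2}.\]
Also, \(\sum_h\langle L,L'(h \hspace{0.05cm}\cdot)\rangle=\beta^2\) implies \(nX \leq \beta^2n||L|| \cdot ||L'||,\) and hence \(nX\Xi^2 \leq \beta^2\Xi^3.\) By Lemma~\ref{l2}\((b),\)
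\[\mathbf{E}[nX\Xi] \leq (\mathbf{E}[nX])^{1/2}(\beta^2\mathbf{E}[\Xi^3])^{1/2} \leq C_\delta n^{-1/2}.\]
As \(n2^ne^{2nq(\beta)} \leq Cb_n^2,\) the right-hand side of (\ref{resid}) is \(o(b_n^2).\)
\end{proof}

\subsection{Pinned Cycles}\label{1.3}

Fix \(x \in V,\) and let \(\gamma=\min{(2\beta,\beta_c)},\) so that \(\kappa=e^{\beta\Gamma^2/\gamma}.\)

\begin{proposition}\label{prop3}
If \(\delta\) is sufficiently small, then \(\mathbb{E}_K[(Z_x-\kappa e^{\beta U(x)})^2] \leq (C\delta+o(1))M(2\beta).\)
\end{proposition}

The factor \(\kappa\) is generated by short excursions to the neighbors of \(x.\) Set
\[I(s)=\int{e^{-sn(\beta-L(x))}\chi_{\omega \text{ pinned at } x}d\mu}.\]

\begin{lemma}\label{l3}
For fixed \(s>\Gamma^2\delta/2,\)
\[\exp{\Big(\frac{\beta\Gamma^2}{s}\Big)}-o(1) \leq I(s) \leq \exp{\Big(\frac{\beta\Gamma^2}{s-\Gamma^2\delta/2}\Big)}+o(1).\]
\end{lemma}

\begin{proof}
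Let \(Q^{(x)}\) be the adjacency matrix of the cube with \(x\) deleted. The excursions from \(x\) of duration \(t\) have total weight \(\phi(t)dt,\) where \(\phi(t)=\Gamma^2\sum_{y,y' \sim x}(e^{t\Gamma Q^{(x)}})_{yy'}.\) Comparing \(Q^{(x)}\) entrywise with \(0\) and \(Q\) gives
\[n\Gamma^2 \leq \phi(t) \leq \frac{d^2}{dt^2}\cosh^n{(\Gamma t)} \leq (n\Gamma^2+n^2\Gamma^4t^2)e^{n\Gamma^2t^2/2},\]
and consequently,
\[\hat{\phi}:=\int_0^\delta{\phi(t)e^{-snt}dt} \leq \frac{\Gamma^2}{s-\Gamma^2\delta/2}+O(n^{-1}), \hspace{0.8cm} \int_0^\delta{t\phi(t)e^{-snt}dt}=O(n^{-1}).\]
A cycle with \(\omega_0=x\) consists of \(j \geq 0\) excursions and \(j+1\) stays at \(x.\) Such cycles contribute to \(I(s)\) exactly
\[\sum_{j \geq 0}{\int_{t_1+...+t_j \leq \delta}{\frac{(\beta-t_1-...-t_j)^j}{j!}\prod_{1 \leq i \leq j}{\phi(t_i)e^{-snt_i}dt_i}}} \leq e^{\beta\hat{\phi}}.\]
After rescaling each \(t_i\) by \(n,\) Fatou's lemma shows the lower limit of the \(j^{th}\) term is at least \((\beta\Gamma^2/s)^j/j!,\) which proves the lower bound. If \(\omega_0 \ne x,\) then the last and the first pieces of the cycle form one more excursion, cut at an arbitrary instant. These cycles contribute at most \(e^{\beta\hat{\phi}}\int_0^\delta t\phi(t)e^{-snt}dt=o(1).\)
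\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop3}]
The convexity of \(\log M\) and (\ref{mgf}) give, uniformly in \(t \in [0,2\delta],\)
\[e^{-(\gamma+\delta)nt} \leq \frac{M(2\beta-t)}{M(2\beta)} \leq e^{-(\gamma-3\delta)nt}.\]
If nonnegative numbers \((l_y)_{y \ne x}\) have sum \(t \leq 2\delta,\) then Jensen's inequality, \(\mathbb{E}_K[U(y)]=o(1),\) and (\ref{mgf}) yield
\[e^{-\delta nt} \leq \prod_{y \ne x}{M(l_y)} \leq e^{nt^2/2} \leq e^{\delta nt}.\]
Use the upper bounds for two cycles pinned at \(x,\) and the lower bounds for one such cycle paired with the constant cycle at \(x:\)
\[\mathbb{E}_K[Z_x^2] \leq M(2\beta)I(\gamma-4\delta)^2, \hspace{0.8cm} \mathbb{E}_K[Z_xe^{\beta U(x)}] \geq M(2\beta)I(\gamma+2\delta).\]
By Lemma~\ref{l3}, both values of \(I\) are \(\kappa+O(\delta)+o(1).\) Expanding the square finishes the proof.
\end{proof}

\subsection{Asymptotic Law of \(tr(e^{\beta A})\)}\label{1.4}

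\begin{proof}[Proof of Theorem~\ref{th1}]
Let \(Y_x=Z_x-\kappa e^{\beta U(x)},\) and
\[F:=Z-\kappa Z_0-\beta z_n\overline{U}=(Z_{dif}-\beta z_n\overline{U})+Z_{mix}+\sum_{x \in V}{Y_x}.\]
Since \(\mathbb{P}(\max_xU(x) \leq u_n) \geq \frac{1}{4},\) both \(d\mathbb{P}_K/d\mathbb{P}\) and \(d\mathbb{P}_0/d\mathbb{P}_K\) are at most \(4.\) In particular, Proposition~\ref{prop2} holds with \(Var_K\) in place of \(Var.\)
\par
Two mixed cycles form a pair in \(\mathcal{R}.\) So do two cycles pinned at distinct vertices, because their largest joint local time lies in \([\beta-\delta,\beta+\delta].\) Moreover, \(Y_x\) is the integral of \(e^{\langle L,U\rangle}\) over the cycles pinned at \(x,\) with the constant cycle weighted by \(1-\kappa\) instead of \(1.\) Hence (\ref{cov}) and Proposition~\ref{prop1} give
\[Var_K(Z_{mix})+\sum_{x \ne y}{|Cov_K(Y_x,Y_y)|} \leq Ce^{-c_\delta n}(a_n+b_n)^2,\]
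while Proposition~\ref{prop3} and (\ref{mgf}) give \(\sum_xVar_K(Y_x) \leq (C\delta+o(1))a_n^2.\) As \(F\) does not depend on \(\delta,\)
\[Var_K(F)=o((a_n+b_n)^2).\]
This entails \(|\mathbb{E}_0[F]-\mathbb{E}_K[F]| \leq 4\sqrt{Var_K(F)}=o(a_n+b_n),\) and so for all \(\epsilon>0,\)
\[\limsup_{n \to \infty}{\mathbb{P}(|F-\mathbb{E}_0[F]|>\epsilon(a_n+b_n))} \leq \limsup_{n \to \infty}{\mathbb{P}(\max_xU(x)>u_n+K)} \leq e^{-\beta_cK}.\]
Let \(K \to \infty,\) and note \(z_n\mathbb{E}_0[\overline{U}]=O(z_nn2^{-n})=o(b_n):\) this proves (\ref{main}).
\par
If \(\Gamma \geq \Gamma_*(\beta),\) then \(a_n^2 \leq 2^ne^{np(2\beta)} \leq 2^ne^{2nq(\beta)} \leq Cb_n^2/n.\) If \(\Gamma<\Gamma_*(\beta),\) then \(b_n/a_n\) is exponentially small. Since \(\beta z_n\overline{U}/b_n\) is standard normal, (\ref{laws}) follows from (\ref{main}) and (\ref{rem}).
\end{proof}

\section{Eigenvalue CLT}\label{sect2}

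The mechanism behind Theorem~\ref{th2} is again the dominance of the term linear in \(U.\) Since Theorem~\ref{th1} concerns fixed \(\beta,\) this is verified directly: the gradient of \(\lambda_1(A)\) with respect to \(U\) is \(\psi^2,\) and it has to be shown close to a constant. Subsection~\ref{2.1} does so for a truncated potential, uniformly in \(\Gamma,\) and subsection~\ref{2.2} deduces the theorem.

\subsection{The Leading Eigenvector}\label{2.1}

Begin with a standard mixing estimate.

\begin{lemma}\label{mix}
Let \(f:V \to [1/B,B],\) and let \(P_t\) be the semigroup of the Markov chain that jumps from \(x\) to each \(y \sim x\) at rate \(\Gamma f(y)/f(x).\) If \(\pi\) is the probability measure proportional to \(f^2,\) then for \(c,C\) depending only on \(B,\)
\begin{equation}\label{tv}
\sum_{y \in V}{|P_t(x,y)-\pi(y)|} \leq C\sqrt{n}e^{-c\Gamma t}, \hspace{0.6cm} x \in V, t \geq 0.
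\end{equation}
\end{lemma}

\begin{proof}
The uniform measure on \(V\) satisfies \(Ent(h^2) \leq 2^{-n-1}\sum_x\sum_{y \sim x}(h(x)-h(y))^2\) (Gross~\cite{gross}). The chain is reversible for \(\pi,\) \(2^n\pi\) is bounded above and below, and the rates are comparable to \(\Gamma.\) By the comparison principle of Holley and Stroock~\cite{hs}, its logarithmic Sobolev constant is at least \(c\Gamma.\) The relative entropy of \(P_t(x,\cdot)\) with respect to \(\pi\) is therefore at most \(e^{-c\Gamma t}\log{(1/\pi(x))} \leq Cne^{-c\Gamma t}\) (theorem \(3.6\) in \cite{dsc}), and Pinsker's inequality gives (\ref{tv}).
\end{proof}

Fix \(1 \leq v<\Gamma_0,\) and let \(\tau:\mathbb{R} \to [-2n,vn]\) be measurable, with \(|\tau(u)| \leq |u|\) for all \(u,\) and \(\tau(u)=u\) for \(|u| \leq n.\) Put \(\tilde{U}(x)=\tau(U(x)),\) \(\tilde{A}=\Gamma Q+\tilde{U},\) and denote by \(\tilde{\lambda},\tilde{\psi}\) the largest eigenvalue of \(\tilde{A}\) and its positive unit eigenvector.

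\begin{proposition}\label{flat}
With probability at least \(1-4^{-n},\)
\begin{equation}\label{nbr}
\max_{x \in V}\sum_{y \sim x}{U(y)^2} \leq n^2\log n,
\end{equation}
and for all \(\Gamma \geq \Gamma_0\) and \(x \in V,\)
\[\tilde{\lambda}=\Gamma n+\Gamma^{-1}+O(\Gamma\epsilon_n), \hspace{0.6cm} \tilde{\psi}(x)=2^{-n/2} \cdot \frac{1+O(\epsilon_n)}{1-\tilde{U}(x)/(\Gamma n)}, \hspace{0.6cm} \lambda_2(\tilde{A}) \leq \tilde{\lambda}-c\Gamma.\]
The constants depend only on \(v,\Gamma_0.\)
\end{proposition}

\begin{proof}
A chi-squared tail bound shows (\ref{nbr}) fails with probability at most \(2^ne^{-cn\log n}.\) The rest is split in two steps.
\par
\underline{Step 1:} Construct a positive approximate eigenvector. Let \(T=Q/n,\) and
\[w=\Big(1+\frac{1}{\Gamma^2n}-\frac{\tilde{U}}{\Gamma n}\Big)^{-1}, \hspace{0.8cm} f=w \cdot T(w \cdot Tw).\]
Then \(c \leq w \leq C\) and \(|w(x)-1| \leq C(|U(x)|+1)/n.\) The first two moments of \(\tilde{U}(x)\) are \(0\) and \(n\) up to exponentially small errors, so a second-order Taylor expansion gives \(\mathbb{E}[w(x)]=1+O(n^{-3/2}).\) On the event (\ref{nbr}), \(T|w-1|=O(\epsilon_n)\) everywhere, from which
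\begin{equation}\label{fw}
f=(1+O(\epsilon_n))w, \hspace{0.8cm} 2^{-n}\sum_x{w(x)^2}=1+O(\epsilon_n).
\end{equation}
By the definitions, \((\tilde{A}-\Gamma n-\Gamma^{-1})f=\Gamma n(Tf-f/w),\) and
\begin{equation}\label{three}
(Tf-f/w)(x)=n^{-3}\sum_{x \sim x_1 \sim x_2 \sim x_3}{w(x_1)w(x_2)(w(x_3)-1)}.
\end{equation}
The endpoint \(x_3\) is at distance \(1\) or \(3\) from \(x.\) Each neighbor of \(x\) is the endpoint of at most \(3n\) walks, so the first case contributes \(O(n^{-3/2}\log n)\) on the event (\ref{nbr}). In the second case, condition on the entries of \(U\) within distance \(2\) of \(x.\) The sum is then a linear combination of at most \(n^3\) independent variables \(w(x_3)-1,\) whose subgaussian norms are \(O(n^{-1/2}),\) with coefficients \(O(n^{-3}).\) It has mean \(O(n^{-3/2})\) and, once centered, subgaussian norm \(O(n^{-2}).\) Its modulus thus exceeds \(n^{-3/2}\log n\) with probability at most \(e^{-cn(\log n)^2}.\)
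\par
The expression (\ref{three}) is \(C\)-Lipschitz in \(1/\Gamma \in [0,1/\Gamma_0].\) A union bound over \(x\) and \(n^2\) equally spaced values of \(1/\Gamma\) shows that, with the required probability, for all \(\Gamma \geq \Gamma_0,\)
\[\tilde{A}f=(\Gamma n+\Gamma^{-1}+\xi)f, \hspace{0.8cm} ||\xi||_\infty \leq C\Gamma n^{-1/2}\log n.\]
Taking the inner product with \(\tilde{\psi}>0\) yields \(|\tilde{\lambda}-\Gamma n-\Gamma^{-1}| \leq ||\xi||_\infty.\)
\par
\underline{Step 2:} Compare \(\tilde{\psi}\) with \(f.\) Let \(\mathcal{L}\) be the generator of the chain in Lemma~\ref{mix}, and \(h=\tilde{\psi}/f.\) Then
\[\mathcal{L}h=\frac{\tilde{A}\tilde{\psi}}{f}-h \cdot \frac{\tilde{A}f}{f}=(\tilde{\lambda}-\Gamma n-\Gamma^{-1}-\xi)h,\]
so \(||P_th-h||_\infty \leq 2t||\xi||_\infty||h||_\infty.\) For \(t\) a large multiple of \(\Gamma^{-1}\log n,\) this and (\ref{tv}) give \(||h-\pi(h)||_\infty \leq C\epsilon_n||h||_\infty.\) Hence \(h\) is constant up to a factor \(1+O(\epsilon_n),\) and (\ref{fw}) proves the formula for \(\tilde{\psi}.\)
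\par
Lemma~\ref{mix} now applies to \(2^{n/2}\tilde{\psi}\) as well. For this function,
\begin{equation}\label{doob}
P_t(x,y)=\frac{\tilde{\psi}(y)}{\tilde{\psi}(x)} \cdot (e^{t(\tilde{A}-\tilde{\lambda})})_{xy}, \hspace{0.8cm} \pi=\tilde{\psi}^2,
\end{equation}
and letting \(t \to \infty\) in (\ref{tv}) gives the bound on \(\lambda_2(\tilde{A}).\)
\end{proof}

\subsection{Fluctuations of \(\lambda_1(A)\)}\label{2.2}

\begin{proof}[Proof of Theorem~\ref{th2}]
Take \(\beta_c<v<\min{(\Gamma,2)},\) \(\Gamma_0=\Gamma,\) and \(\tau(u)=\max{(-vn,\min{(u,vn)})}.\) Then \(A=\tilde{A}\) with probability tending to one. Proposition~\ref{flat} gives (\ref{shape}), and the limit of \(2^{n/2}||\psi||_\infty\) follows from \(n^{-1}\max_xU(x) \xrightarrow[]{p} \beta_c.\)
\par
The eigenvalue \(\tilde{\lambda}\) is simple and Lipschitz in \(U,\) with \(\partial\tilde{\lambda}/\partial U(x)=\tilde{\psi}(x)^2\chi_{|U(x)|<vn}\) almost everywhere. On the event in Proposition~\ref{flat}, this derivative differs from \(2^{-n}\) by at most \(C2^{-n}(\epsilon_n+|U(x)|/n).\) Off that event, the gradient of \(\tilde{\lambda}-\overline{U}\) has norm at most \(2.\) By the Gaussian Poincaré inequality,
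\[Var(\tilde{\lambda}-\overline{U}) \leq n\mathbb{E}[||\nabla(\tilde{\lambda}-\overline{U})||^2] \leq Cn2^{-n}\epsilon_n^2+4n \cdot 4^{-n}=o(n2^{-n}).\]
Since \(\overline{U} \sim N(0,n2^{-n}),\) the CLT holds with \(e_n=\mathbb{E}[\tilde{\lambda}].\) Lastly, \(e_n=\Gamma n+\Gamma^{-1}+O(\epsilon_n)\) by Proposition~\ref{flat} and \(|\tilde{\lambda}| \leq Cn.\)
\end{proof}

\section{Minimal Gap}\label{sect3}

Let \(U_1=U(x_1)>U_2\) be the two largest entries of \(U,\) \(S=\{x:U(x)>n\},\) and \(g=1/\log n.\) Recall that the points \(U(x)-u_n\) converge to a Poisson process of intensity \(\beta_ce^{-\beta_cy}dy,\) and note \(1.17<\beta_c<1.18,\) \(\mathbb{P}(x \in S) \leq e^{-n/2}.\) With probability tending to one,
\begin{equation}\label{event}
|U_1-\beta_cn| \leq \log n, \hspace{0.5cm} U_1-U_2 \geq g, \hspace{0.5cm} \max_x|U(x)| \leq 1.5n, \hspace{0.5cm} |S| \leq 2^ne^{-n/3},
\end{equation}
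and distinct elements of \(S\) are at distance greater than \(100\) (the expected number of closer pairs is \(O(2^nn^{100}e^{-n})\)). Work on this event, intersected with the events of Proposition~\ref{flat} for two choices of \(\tau.\) All the estimates below are then deterministic and uniform in \(\Gamma.\)
\par
The first choice, clipping at \(\pm 1.5n\) with \(\Gamma_0=2,\) shows that the gap of \(A\) is at least \(c\) for \(\Gamma \geq 2.\) The second, used from now on, is \(\tau(u)=u\chi_{-2n \leq u \leq n}\) with \(v=1,\) \(\Gamma_0=1.1.\) For it, \(A=\tilde{A}+U\chi_S,\) \(\tilde{U}\) vanishes on \(S,\) and
\begin{equation}\label{onS}
\tilde{\psi}(x)=(1+o(1))2^{-n/2}, \hspace{0.6cm} x \in S, \hspace{0.1cm} \Gamma \geq 1.1.
\end{equation}
Subsection~\ref{3.1} shows that the vertices of \(S\) interact essentially only through \(\tilde{\psi},\) and subsection~\ref{3.2} reduces the eigenvalue problem to a \(2 \times 2\) matrix.

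\subsection{The Resolvent of \(\tilde{A}\) on \(S\)}\label{3.1}

For \(\Gamma \in [1.1,2]\) and \(z \in [\tilde{\lambda}-g,3n],\) the matrix \(z-\tilde{A}\) is at least \(c\) on the orthogonal complement of \(\tilde{\psi}.\) Take its inverse there, extend it by zero on \(\tilde{\psi},\) and let \(R=R(z)\) be the \(S \times S\) block of the result.

\begin{lemma}\label{res}
For all \(x \in S,\)
\[\sum_{y \in S, y \ne x}{(|R_{xy}|+|\partial_zR_{xy}|)} \leq n^{-9}, \hspace{0.5cm} R_{xx}=\frac{1}{z}+\frac{\Gamma^2n}{z^3}+O(n^{-7/3}), \hspace{0.5cm} \partial_zR_{xx}=-\frac{1+o(1)}{z^2}.\]
\end{lemma}

\begin{proof}
Consider the chain (\ref{doob}), whose generator \(\mathcal{L}\) has rates in \([c,C].\) For a nonempty \(S' \subset S,\) let \(\Phi(y)=n^{-\min{(dist(y,S'),40)}/2}.\) By the separation of \(S,\) a vertex at distance \(r \leq 40\) from \(S'\) has \(r\) neighbors at distance \(r-1\) and \(n-r\) at distance \(r+1.\) Hence \(\mathcal{L}\Phi \leq -cn\Phi\) when \(r<40,\) while \(\Phi=n^{-20}\) and \(\mathcal{L}\Phi \leq Cn^{-19}\) elsewhere. It follows that \(\mathcal{L}\Phi \leq -cn\Phi+Cn^{-19}\) on \(V,\) and so \(P_t\Phi \leq e^{-cnt}\Phi+Cn^{-20}.\) Taking \(S'=S-\{x\}\) and \(S'=\{x\}\) gives
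\begin{equation}\label{hit}
P_t(x,S-\{x\}) \leq Cn^{-20}, \hspace{0.8cm} P_t(x,x) \leq e^{-cnt}+Cn^{-20}.
\end{equation}
Since \(\pi(S) \leq 2e^{-n/3},\) the geometric mean of the first bound and (\ref{tv}) yields
\[\sum_{y \in S, y \ne x}{|P_t(x,y)-\pi(y)|} \leq Cn^{-39/4}e^{-ct}.\]
The first claim now follows from (\ref{onS}), \(z-\tilde{\lambda} \geq -g=o(1),\) and
\[R_{xy}=\frac{\tilde{\psi}(x)}{\tilde{\psi}(y)}\int_0^\infty{e^{-t(z-\tilde{\lambda})}(P_t(x,y)-\pi(y))dt}.\]
\par
Let \(\sigma\) be the spectral measure of \(\tilde{A}\) at \(x,\) which is supported in \([-4n,4n].\) From \(\tilde{U}(x)=0\) and (\ref{nbr}),
\[\int{\lambda d\sigma}=0, \hspace{0.8cm} \int{\lambda^2d\sigma}=\Gamma^2n, \hspace{0.8cm} \int{\lambda^4d\sigma} \leq Cn^2\log n.\]
Because \(P_t(x,x)=\int e^{t(\lambda-\tilde{\lambda})}d\sigma,\) the second bound in (\ref{hit}) at \(t=(\log n)^2/n\) shows that the complement of \(H=\{\lambda<\tilde{\lambda}-n(\log n)^{-2}\}\) has mass \(O(n^{-20}).\) So in \(R_{xx}=\int_{\lambda<\tilde{\lambda}}(z-\lambda)^{-1}d\sigma\) and in its derivative, the domain can be replaced by \(H\) at a cost \(O(n^{-20}).\) On \(H,\) \(z-\lambda \geq cn(\log n)^{-2},\) and thus
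\[\frac{1}{z-\lambda}=\frac{1}{z}+\frac{\lambda}{z^2}+\frac{\lambda^2}{z^3}+O\Big(\frac{|\lambda|^3(\log n)^2}{n^4}\Big), \hspace{0.6cm} \frac{1}{(z-\lambda)^2}=\frac{1}{z^2}+O\Big(\frac{|\lambda|(\log n)^4}{n^3}\Big).\]
Integrating these expansions proves the other two claims.
\end{proof}

\subsection{Asymptotics of \(\lambda_1(A)-\lambda_2(A)\)}\label{3.2}

\begin{proof}[Proof of Theorem~\ref{th3}]
Let \(U_S=diag(U(x))_{x \in S},\) and let \(J:\mathbb{R}^S \to \mathbb{R}^V\) be the inclusion. For \(\Gamma,z\) as in subsection~\ref{3.1}, consider
\[\begin{pmatrix} \tilde{A}-z & J\\ J^T & -U_S^{-1}\end{pmatrix}.\]
The Schur complement of its lower right block is \(A-z.\) The Schur complement of the block given by the orthogonal complement of \(\tilde{\psi}\) is
\[B(z)=\begin{pmatrix} \tilde{\lambda}-z & \tilde{\psi}_S^T\\ \tilde{\psi}_S & D(z)\end{pmatrix}, \hspace{0.8cm} D(z)=R(z)-U_S^{-1}, \hspace{0.5cm} \tilde{\psi}_S=J^T\tilde{\psi}.\]
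Both eliminated blocks are negative definite. Therefore \(A-z\) and \(B(z)\) have the same number of positive eigenvalues, and the same nullity.
\par
Put \(\zeta=U_1+\Gamma^2n/U_1.\) By Lemma~\ref{res},
\begin{equation}\label{diag}
D_{xx}=\frac{R_{xx}}{U(x)} \cdot \Big(U(x)-\Big(z-\frac{\Gamma^2n}{z}\Big)+O(n^{-1/3})\Big), \hspace{0.8cm} \frac{c}{n^2} \leq \frac{R_{xx}}{U(x)} \leq \frac{C}{n^2},
\end{equation}
where \(z-\Gamma^2n/z\) has derivative at least \(1\) and equals \(U_1+O(n^{-1})\) at \(\zeta.\) In light of (\ref{event}), \(D_{xx} \leq -cgn^{-2}\) for \(x \ne x_1\) and \(z \geq \zeta-g/2.\) When \(|z-\zeta| \geq g/32,\) the entry \(D_{x_1x_1}\) has the sign of \(\zeta-z\) and modulus at least \(cgn^{-2}.\) The off-diagonal part of \(B(z)\) has operator norm at most \(2n^{-9},\) as \(||\tilde{\psi}_S||^2 \leq 2e^{-n/3}.\) Consequently,
\begin{equation}\label{count}
|\{j:\lambda_j(A)>z\}|=\chi_{\tilde{\lambda}>z}+\chi_{\zeta>z}
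\end{equation}
whenever \(\max{(\tilde{\lambda}-g,\zeta-g/2)} \leq z \leq 3n\) and \(z\) is at distance at least \(g/32\) from both \(\tilde{\lambda}\) and \(\zeta.\)
\par
\underline{Case 1:} \(\Gamma \in [1.1,2]\) and \(|\tilde{\lambda}-\zeta| \geq g/8.\) By (\ref{count}), exactly one eigenvalue exceeds each of \(\max{(\tilde{\lambda},\zeta)}-g/32\) and \(\max{(\tilde{\lambda},\zeta)}-g/16.\) The gap is thus at least \(g/32.\)
\par
\underline{Case 2:} \(\Gamma \in [0,1.1].\) The Dyson series shows that the entries of \(e^{t\tilde{A}}\) are nonnegative and nondecreasing in \(\Gamma.\) Hence \(\tilde{\lambda} \leq 1.11n,\) and for \(|z-\zeta| \leq g,\) the entries of \(\hat{R}=J^T(z-\tilde{A})^{-1}J\) lie between \(0\) and their values at \(\Gamma=1.1.\) At that point, \(\hat{R}=R+\tilde{\psi}_S\tilde{\psi}_S^T/(z-\tilde{\lambda}),\) so the off-diagonal row sums of \(\hat{R}\) are always at most \(2n^{-9}.\) The expansion of the diagonal in Lemma~\ref{res} holds for \(\hat{R}\) by the same computation, since now \(z-\lambda \geq cn\) on the whole spectrum of \(\tilde{A}.\) Eliminating the block \(\tilde{A}-z\) shows that \(A-z\) and \(\hat{R}-U_S^{-1}\) have the same number of positive eigenvalues. By (\ref{diag}) for \(\hat{R},\) this number is \(1\) at both \(\zeta-g/32\) and \(\zeta-g/16,\) and the gap is again at least \(g/32.\)
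\par
\underline{Case 3:} \(\Gamma \in [1.1,2]\) and \(|\tilde{\lambda}-\zeta| \leq g/8.\) Let \(z\) range over \(\mathcal{I}=[\zeta-g/2,\zeta+g/2].\) Denote by \(D'\) the block of \(D\) indexed by \(S'=S-\{x_1\},\) and let \(r=(R_{yx_1})_{y \in S'},\) \(\varphi=(\tilde{\psi}(y))_{y \in S'}.\) The symmetric matrix \(D'\) is negative definite and diagonally dominant. On \(\ell^\infty,\) and hence on \(\ell^1\) and \(\ell^2,\) its inverse has norm at most \(n^3,\) and \(\partial_zD'\) has norm at most \(1.\) Eliminating \(D'\) from \(B(z)\) leaves a symmetric \(2 \times 2\) matrix with entries
\[\alpha_{11}=\tilde{\lambda}-z-\varphi^T(D')^{-1}\varphi, \hspace{0.5cm} \alpha_{12}=\tilde{\psi}(x_1)-r^T(D')^{-1}\varphi, \hspace{0.5cm} \alpha_{22}=D_{x_1x_1}-r^T(D')^{-1}r.\]
Recall \(||r||_1+||\partial_zr||_1 \leq n^{-9},\) \(||\varphi||_\infty \leq 2 \cdot 2^{-n/2},\) and \(||\varphi||^2 \leq 2e^{-n/3}.\) Together with (\ref{onS}) and Lemma~\ref{res}, these give, uniformly on \(\mathcal{I},\)
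\[\partial_z\alpha_{11}=-1+o(1), \hspace{0.8cm} \alpha_{12}=(1+o(1))2^{-n/2}, \hspace{0.8cm} \partial_z\alpha_{22}=-\frac{1+o(1)}{(\beta_cn)^2}.\]
Moreover, \(\alpha_{11}(\tilde{\lambda})\) is exponentially small, and \(\alpha_{22}(\zeta)=O(n^{-7/3}).\) Thus \(\alpha_{11},\alpha_{22}\) have unique zeros \(y_1=\tilde{\lambda}+o(g),\) \(y_2=\zeta+o(g)\) in \(\mathcal{I}.\)
\par
The determinant \(\alpha_{11}\alpha_{22}-\alpha_{12}^2\) is negative at \(y_1,y_2\) and positive at the endpoints of \(\mathcal{I}.\) It therefore vanishes at a point above \(\max{(y_1,y_2)}\) and at a point below \(\min{(y_1,y_2)}.\) These points are eigenvalues of \(A,\) and by (\ref{count}) at \(\zeta-g/2,\) they are \(\lambda_1(A)\) and \(\lambda_2(A).\) Each satisfies \((z-y_1)(z-y_2)=(1+o(1))\beta_c^2n^22^{-n},\) from which
\begin{equation}\label{cross}
\lambda_1(A)-\lambda_2(A)=(1+o(1))\sqrt{(y_1-y_2)^2+4\beta_c^2n^22^{-n}}.
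\end{equation}
\par
The gap is thus at least \((2\beta_c-o(1))n2^{-n/2}\) for every \(\Gamma \geq 0.\) For the matching upper bound, note that \(\tilde{\lambda}-\zeta\) is continuous in \(\Gamma,\) below \(-g/8\) at \(1.1,\) and above \(g/8\) at \(2.\) Hence Case 3 holds on an interval of values of \(\Gamma\) at whose endpoints \(\tilde{\lambda}-\zeta\) equals \(-g/8\) and \(g/8.\) On this interval, \(y_1-y_2\) is continuous and changes sign. At one of its zeros, (\ref{cross}) gives a gap of \((2\beta_c+o(1))n2^{-n/2}.\)
\end{proof}

\end{document}
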